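\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{X}{X}[section]
\newtheorem{theorem}[X]{Theorem}
\newtheorem{lemma}[X]{Lemma}

\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\N}{\mathbb{N}}

\title{A short count of symmetric primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An odd prime $p$ is \emph{symmetric} if its distance from some other odd
prime divides $p-1$. Banks, Pollack, and Pomerance proved an upper bound,
believed to be essentially sharp, for the number of symmetric primes up to
$x$. We derive their bound from Brun's sieve and a single Euler product.
The proof has no exceptional sets, and it needs no estimates for smooth
numbers or for integers with a given number of prime factors. We also
shorten their construction of long strings of consecutive primes that are
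pairwise symmetric.
\end{abstract}

\maketitle

\section{Introduction}

Two distinct odd primes $p,q$ form a \emph{symmetric pair} when
$$
\gcd(p-1,q-1)=|p-q|,
$$
or equivalently, when $p-q$ divides $p-1$. Thus $\{13,19\}$ is such a pair
and $\{13,23\}$ is not. A prime occurring in at least one symmetric pair is
called \emph{symmetric}, and $S(x)$ denotes the number of symmetric primes
up to $x$.

Fletcher, Lindgren, and Pomerance \cite{FLP} were led to these primes by
the lattice-point proof of quadratic reciprocity. They showed that
$S(x)\ll\pi(x)/(\log x)^{0.027}$, and they predicted that the correct
exponent is
$$
\eta:=1-\frac{1+\log\log 2}{\log 2}=0.08607\cdots,
$$
the constant of the multiplication table problem (see Ford \cite{F}).
The predicted upper bound is the main theorem of Banks, Pollack, and
Pomerance \cite[Theorem~1.1]{BPP}. Our purpose is to give a simpler proof
of that theorem. We obtain it in the following form, where $6$ replaces the
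unspecified exponent $O(1)$ of \cite{BPP}.

\begin{theorem}
\label{thm:main1}
If $x$ is sufficiently large, then
$$
S(x)\ll\frac{\pi(x)}{(\log x)^\eta}(\log\log x)^{6}.
$$
\end{theorem}

The only earlier proof known to us is that of \cite{BPP}, which builds on
work of Chow and Pomerance \cite{CP}. It sorts the primes $p$ into three
classes. Those with $p-1$ smooth are removed by a theorem of de Bruijn.
Those for which $p-1$ has many prime factors are treated in two ranges,
using the sieve and two estimates from Hall and Tenenbaum \cite{HT}. The
rest are sieved again, and the resulting double sum is compared with a
truncated exponential series.

From \cite{BPP} we keep the factorization $p-1=ar$, with $r$ the largest
prime factor, and the two ways of sieving in $r$. The classification, and
all the estimates that serve it, are replaced by two observations. First,
an integer $n$ with $k$ prime factors has one of size at least $n^{1/k}$.
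So the length of the sieving range costs only a factor $k^3$, and smooth
values of $p-1$ need not be removed. Second, both sieve bounds hold for
every $a$, so we may use one fixed geometric mean of them throughout. What
remains is an Euler product, and the exponent appears as
$$
\eta=\max_{0\le\theta\le1}\,(1+\theta-2^\theta).
$$

Both devices are classical; what we contribute is their use here. The
second is a form of the Rankin--Chernoff method of replacing a cutoff by an
exponential weight, as practiced throughout \cite{HT}. Ford \cite{F2} also
sums sieve bounds over all cofactors of the largest prime, and he loses less
than we do by subdividing their range. Sharper general estimates on sifted
sets are due to Pollack \cite{P} and Fan \cite{Fan}. None of these results
is needed below.

The second theorem of \cite{BPP} shows in particular that
$S(x)\to\infty$.

\begin{theorem}
\label{thm:main2}
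Given $m\ge 2$, one can find $m$ consecutive primes that are pairwise
symmetric.
\end{theorem}

Here our simplification is more modest. As in \cite{BPP}, the deep input is
the version of the Maynard--Tao theorem for consecutive primes given in
\cite{BFTB}. In \cite{BPP}, the tuple to which that result is applied comes
from a separate, preliminary use of the Maynard--Tao theorem. We write down
a suitable tuple explicitly.

Section 2 treats the upper bound, and Section 3, which is independent of
it, treats consecutive primes.

\section{The proof of Theorem \ref{thm:main1}}

We write $\Omega(n)$ for the number of prime factors of $n$, with
multiplicity, and $\varphi$ for Euler's function. The letter $\ell$ always
denotes a prime. Besides the estimates of Chebyshev and Mertens, and their
consequence that $n/\varphi(n)\ll\log\log y$ for $n\le y$ and $y\ge3$, we
use only the standard upper bound sieve.

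\begin{theorem}[Brun]
\label{thm:brun}
Let $b_1t+c_1,\ldots,b_st+c_s$ be linear forms with integer coefficients,
where each $b_i>0$ and
$$
\Delta:=\prod_i b_i\prod_{i<j}|b_ic_j-b_jc_i|\ne0.
$$
For $T\ge2$, the number of positive integers $t\le T$ at which all $s$ forms
are prime is
$$
\ll\Big(\frac{\Delta}{\varphi(\Delta)}\Big)^{s}\frac{T}{(\log T)^s},
$$
with an implied constant depending only on $s$.
\end{theorem}

This is \cite[Theorem~2.2]{HR}, applied with the sifting primes
$s<\ell<\sqrt T$, $\ell\nmid\Delta$. Each of them removes exactly $s$
residue classes, so $\ll_s T\prod_\ell(1-s/\ell)$ integers survive, and at
most $s\sqrt T$ values of $t$ make one of the forms equal to a sifting prime.

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Put $L=\log\log x$. Let $N(a)$ be the number of symmetric primes $p\le x$
of the form $p=ar+1$, where $r$ is the largest prime factor of $p-1$. Then
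$S(x)=\sum_{a\le x}N(a)$.

Fix $a$ with $N(a)>0$, and set $T=x/a$ and $k=\Omega(a)+1$. Every $r$ in
question satisfies $2\le r\le T$. In particular no prime factor of $a$
exceeds $T$, so $x=aT\le T^k$. That is,
\begin{equation}
\label{eq:range}
\frac1{\log T}\le\frac k{\log x}.
\end{equation}

Theorem \ref{thm:brun} for the forms $t$ and $at+1$, where $\Delta=a$, gives
\begin{equation}
\label{eq:two}
N(a)\ll\frac{L^2\,T}{(\log T)^2}.
\end{equation}
Next, let $q$ form a symmetric pair with $p=ar+1$. Since $|p-q|$ divides
$ar$, it equals $d$ or $dr$ for some $d\mid a$. Hence $q=br+c$, where
$$
(b,c)=(a,\,1\pm d)\quad\text{or}\quad(b,c)=(a\pm d,\,1).
$$
Here $bc\ne0$, because the odd prime $q$ is neither $1$ nor $p-1$. As $a$
has at most $2^{\Omega(a)}$ divisors, there are $O(2^k)$ such pairs $(b,c)$.
For each of them $|ac-b|$ is $ad$ or $d$, so the forms $t$, $at+1$, $bt+c$
have $0<\Delta=ab\,|c(ac-b)|\le2x^5$. Theorem \ref{thm:brun} therefore gives
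\begin{equation}
\label{eq:three}
N(a)\ll\frac{2^kL^3\,T}{(\log T)^3}.
\end{equation}
Together, \eqref{eq:range}, \eqref{eq:two}, and \eqref{eq:three} show that,
uniformly in $a$,
$$
N(a)\ll\frac{xL^3}{(\log x)^2}\cdot\frac{k^3}{a}\,
\min\Big\{1,\frac{2^k}{\log x}\Big\}.
$$

Define $\theta\in(0,1)$ by $2^\theta=1/\log2=1.442\cdots$, so that
$2^\theta-\theta=1-\eta$. We have $\min\{1,u\}\le u^\theta$ for $u>0$, and
$k^3\le6L^3e^{k/L}$. Thus, with $z=2^\theta e^{1/L}$, which is below $3/2$
for large $x$,
$$
S(x)\ll\frac{xL^6}{(\log x)^{2+\theta}}\sum_{a\le x}\frac{z^{\Omega(a)}}a
\le\frac{xL^6}{(\log x)^{2+\theta}}
\prod_{\ell\le x}\Big(1-\frac z\ell\Big)^{-1}.
$$
By Mertens' theorem the logarithm of the product is
$zL+O(1)=2^\theta L+O(1)$. Consequently
$$
S(x)\ll\frac{xL^6}{(\log x)^{2+\theta-2^\theta}}
=\frac{xL^6}{(\log x)^{1+\eta}}\ll\frac{\pi(x)L^6}{(\log x)^\eta},
$$
the last step being Chebyshev's estimate.
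\end{proof}

\section{The proof of Theorem \ref{thm:main2}}

As in \cite{BPP}, we start from sets of a kind used by Heath-Brown
\cite{HB}. For completeness we include the well-known induction that
produces them.

\begin{lemma}
\label{lem:sets}
For each $k\ge1$ there are distinct $a_1,\ldots,a_k\in\N$ such that
$a_i-a_j$ divides $a_i$ whenever $i\ne j$.
\end{lemma}

\begin{proof}
For $k=1$ take $a_1=1$. Given such integers $a_1,\ldots,a_k$, with product
$A$, consider the $k+1$ integers $A,A+a_1,\ldots,A+a_k$. The difference
$a_i$ divides both $A$ and $A+a_i$. The difference $a_i-a_j$ divides $a_i$,
and hence it divides $A+a_i$.
\end{proof}

The other ingredient is \cite[Theorem~1]{BFTB}, which rests on the work of
Maynard \cite{M} and Tao.

\begin{theorem}[Banks--Freiberg--Turnage-Butterbaugh]
\label{thm:BFTB}
For each $m\ge2$ there is an integer $k\ge m$ with the following property.
Suppose that the distinct integers $b_1,\ldots,b_k$ miss at least one residue
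class modulo every prime, and that $g\in\N$ is coprime to each $b_i$. Then
there is a set $I$ of $m$ indices such that, for infinitely many $n\in\N$,
the numbers $gn+b_i$ with $i\in I$ are consecutive primes.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Take $k$ from Theorem \ref{thm:BFTB} and $a_1,\ldots,a_k$ from
Lemma \ref{lem:sets}, and put
$$
M=k!\,a_1\cdots a_k,\qquad g=M^2,\qquad b_i=Ma_i+1.
$$
Each $b_i$ is coprime to $g$. The $b_i$ miss the class $0$ modulo each prime
$\ell\le k$, and they are too few to cover all classes modulo a larger
prime. So for some $n\in\N$, some $m$ of the odd numbers $P_i=gn+b_i$ are
consecutive primes. If $i\ne j$, then $a_i-a_j$ divides both $a_i$ and $M$.
It follows that
$$
P_i-P_j=M(a_i-a_j)\quad\text{divides}\quad M(Mn+a_i)=P_i-1,
$$
so these $m$ primes are pairwise symmetric.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFTB}
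W. D. Banks, T. Freiberg, and C. L. Turnage-Butterbaugh,
\emph{Consecutive primes in tuples}, Acta Arith. \textbf{167} (2015),
261--266.

\bibitem{BPP}
W. Banks, P. Pollack, and C. Pomerance, \emph{Symmetric primes revisited},
Integers \textbf{19} (2019), Paper A54.

\bibitem{CP}
S. Chow and C. Pomerance, \emph{Triangles with prime hypotenuse},
Res. Number Theory \textbf{3} (2017), Paper 21.

\bibitem{Fan}
K. (S.) Fan, \emph{The Hardy--Ramanujan inequality for sifted sets and its
applications}, arXiv:2508.06005.

\bibitem{FLP}
P. Fletcher, W. Lindgren, and C. Pomerance,
\emph{Symmetric and asymmetric primes}, J. Number Theory \textbf{58} (1996),
89--99.

\bibitem{F}
K. Ford, \emph{The distribution of integers with a divisor in a given
interval}, Ann. of Math. (2) \textbf{168} (2008), 367--433.

\bibitem{F2}
K. Ford, \emph{A Hardy--Ramanujan-type inequality for shifted primes and
sifted sets}, Lith. Math. J. \textbf{61} (2021), 323--329; correction,
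\textbf{62} (2022), 133.

\bibitem{HR}
H. Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press,
London, 1974.

\bibitem{HT}
R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge Tracts in
Mathematics, vol.~90, Cambridge University Press, Cambridge, 1988.

\bibitem{HB}
D. R. Heath-Brown, \emph{The divisor function at consecutive integers},
Mathematika \textbf{31} (1984), 141--149.

\bibitem{M}
J. Maynard, \emph{Small gaps between primes}, Ann. of Math. (2)
\textbf{181} (2015), 383--413.

\bibitem{P}
P. Pollack, \emph{Nonnegative multiplicative functions on sifted sets, and
the square roots of $-1$ modulo shifted primes}, Glasg. Math. J.
\textbf{62} (2020), 187--199.

\end{thebibliography}

\end{document}
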